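\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\dx}{\,\mathrm{d}x}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{Critical nuclei in nonlinear elasticity under Berestycki--Lions type assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the singularly perturbed energies
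\[
\frac{\ep^2}{2}\int_\Omega|\nabla^2y|^2\dx+\int_\Omega W_0(\nabla y)\dx
\qquad\text{and}\qquad
\ep\,\cH^2(J_\chi\cap\Omega)+\int_\Omega W_{\chi}(\nabla y)\dx
\]
of a smooth traction-free body $\Omega\subset\R^3$ in a metastable phase. The stored energies are frame-indifferent and blow up as $\det\nabla y\to0^+$, and deformations are injective almost everywhere, so the mountain pass theorem does not apply. We prove that for every small $\ep$ there is a critical nucleus: an unstable equilibrium whose energy must be reached by every transformation path. It concentrates at a boundary point of optimal orientation. In the whole space we give a necessary and sufficient condition for existence. For finite, subcritical energies we obtain a Berestycki--Lions theorem for gradient fields: a homogeneous state at which the energy is strongly elliptic carries a nontrivial finite energy equilibrium if and only if quasiconvexity fails there.
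\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^3$ be a bounded connected open set with smooth boundary. This paper is concerned with unstable equilibria of two standard models of phase transformations in solids, the diffuse interface energy
\begin{equation}\tag{D}
\cI_\ep(y)=\frac{\ep^2}{2}\int_\Omega|\nabla^2y|^2\dx+\int_\Omega W_0(\nabla y)\dx
\end{equation}
and the sharp interface energy
\begin{equation}\tag{S}
\cI_\ep(y,\chi)=\ep\,\cH^2(J_\chi\cap\Omega)+\int_\Omega W_{\chi(x)}(\nabla y)\dx .
\end{equation}
Here $y:\Omega\to\R^3$ is the deformation, $\chi\in BV(\Omega;\{0,1,\dots,K\})$ labels the phases, and $J_\chi$ is its jump set. No boundary condition is imposed. In (D) we put $K=0$ and $\chi\equiv0$. With $s=(y,\chi)$, both energies have the form
\[
\cI_\ep(s)=\ep^{3-k}\cA(s)+\cB(s),\qquad \cB(s)=\int W_\chi(\nabla y)\dx,
\]
where $k=1$, $\cA=\frac12\int|\nabla^2y|^2\dx$ in (D), and $k=2$, $\cA=\cH^2(J_\chi)$ in (S). We write $d(F)=\dist(F,SO(3))$ and make the following assumptions.

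\begin{itemize}
\item[(W1)] Each $W_i:\R^{3\times3}\to\R\cup\{+\infty\}$ is continuous, is finite exactly where $\det F>0$, and satisfies $W_i(RF)=W_i(F)$ for $R\in SO(3)$ and $W_i(F)\ge c|F|^p-C$. In (D), $p=2$. In (S), $p>3$ and each $W_i$ is polyconvex.
\item[(W2)] $W_0(I)=0$ and $W_0(F)\ge c\,d(F)^2$. In (S) this holds for all $F$. In (D) it holds when $d(F)\le2\delta$, for some $\delta>0$.
\item[(W3)] Each $W_i$ is $C^2$ on $\{\det F>0\}$, and the first and second derivatives of $(P,Q)\mapsto W_i(PFQ)$ at $(I,I)$ are bounded by $C(1+|W_i(F)|)$.
\end{itemize}
Condition (W3) is a second order version of the conditions under which Ball \cite{Ba02} derived equilibrium equations for minimizers. By (W2) the parent phase $y(x)=x$, $\chi=0$ is locally stable. For small $\ep$ it is only metastable if $\min_iW_i$ fails to be quasiconvex at $I$ in the following sense.
\begin{itemize}
\item[(W4)] There is $v\in C_c^\infty(B_1;\R^3)$ with $\det(I+\nabla v)>0$ and $\int_{B_1}\min_iW_i(I+\nabla v)\dx<0$.
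\end{itemize}

Since Gibbs and Cahn--Hilliard \cite{CH}, nucleation theory has rested on the premise that a metastable phase decays through a saddle point of the energy, the critical nucleus. For a scalar order parameter this is a theorem. Berestycki and Lions \cite{BL} solved $-\Delta u=g(u)$ in $\R^N$ for subcritical $g$, assuming only that $0$ is locally but not globally stable. Brezis and Lieb \cite{BL84} treated systems. For bounded domains see \cite{BF,GWW}.

Much less is known for elastic solids. Zhang, Chen and Du \cite{ZCD} analysed and computed saddle points for a phase field coupled to linear elasticity. Kn\"upfer, Kohn and Otto \cite{KK,KKO} found the scaling law for the least energy of an inclusion of given volume in geometrically linear elasticity. Such laws were obtained for a nonlinear planar model in \cite{AKKR} and for a model in a half-space in \cite{TZ}. They estimate the height of the barrier but do not produce a saddle point. In finite elasticity, metastability was studied in \cite{BJ,BK}, and existence results for energies with interfacial terms concern minimizers \cite{BM,GKMS,HK,Si}. To our knowledge, the existence of the critical nucleus has remained open for both (D) and (S). It is a case of Ball's question \cite[Problem 9]{Ba02} of how to construct weak equilibria other than minimizers.

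The obstacle is the condition $\det\nabla y>0$. The set where the energy is finite has empty interior in the natural spaces. Deformations can be neither added nor cut off, and it is not known how to pass to the limit in approximate equilibria. The energy can, however, be differentiated along compositions with smooth diffeomorphisms, and we use only such variations.

Let $D$ be $\R^3$, a half-space or a dilate of $\Omega$. For a pair $s=(y,\chi)$ on $D$ put $w=W_\chi(\nabla y)$ and
\[
\phi=\min\{1,(d(\nabla y)/\delta-1)^+\}\ \text{ in (D)},\qquad \phi=\mathbf 1_{\{\chi\ne0\}}\ \text{ in (S)},\qquad T=\{\phi>0\}.
\]
Thus $T$ is the transformed region. We call $s$ a \emph{state} if $y\in W^{1,1}_{\rm loc}(D)$ is injective outside a null set, $\cA(s)<\infty$, $w\in L^1(D)$, $|T|<\infty$ and $|T|\le|D|/2$. The last restriction will never be active. A state is \emph{trivial} if $y$ is a rigid motion and $\chi=0$. For diffeomorphisms $\Xi,Z$ of $\R^3$ with $Z(D)=D$ we write
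\[
\Xi\circ s\circ Z^{-1}=(\Xi\circ y\circ Z^{-1},\chi\circ Z^{-1}).
\]
A state is an \emph{equilibrium} if
\begin{equation}\label{eq}
\frac{\mathrm d}{\mathrm d\tau}\Big|_{\tau=0}\cI_\ep(\Xi_\tau\circ s\circ Z_\tau^{-1})=0
\end{equation}
whenever $\Xi_\tau,Z_\tau$ are the flows of fields $\xi,\zeta\in C_c^\infty(\R^3;\R^3)$ with $\zeta$ tangent to $\partial D$. In (S), with $n$ the normal to $J_\chi$, this means
\begin{gather*}
\int_D DW_\chi(\nabla y)\nabla y^T:D\xi(y)\dx=0,\\
\int_D\big[wI-\nabla y^TDW_\chi(\nabla y)\big]:D\zeta\dx+\ep\int_{J_\chi}(\dv\zeta-n\cdot D\zeta\,n)\,\mathrm d\cH^2=0 .
\end{gather*}
These are Cauchy's equation with zero traction and Eshelby's equation with the Gibbs--Thomson law, the analogues of the two weak equations in \cite{Ba02}. In (D) one gets the corresponding weak forms of $\ep^2\Delta^2y=\dv DW_0(\nabla y)$.

Set $\gamma=3/k$, and let $\kappa(D)$ be the least $\kappa\ge0$ such that
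\begin{equation}\label{kap}
\cB(s)\ge-\kappa\,\cA(s)^\gamma\qquad\text{for all states $s$ on $D$.}
\end{equation}
We write $\kappa_\infty=\kappa(\R^3)$, $\kappa_\nu=\kappa(\{x\cdot\nu>0\})$ for $|\nu|=1$, and $\kappa_*=\sup_\nu\kappa_\nu$. By Lemma \ref{basic} these numbers are finite, and they are positive under (W4). For $\kappa>0$, the maximum point and the maximum of $\alpha\mapsto\alpha-\kappa\alpha^\gamma$ are
\[
\alpha(\kappa)=(\gamma\kappa)^{-1/(\gamma-1)},\qquad m(\kappa)=(1-1/\gamma)\,\alpha(\kappa).
\]
We begin with the whole space, where $\ep$ can be scaled to $1$.

\begin{theorem}\label{T1}
Let {\rm(W1)--(W3)} hold. Then $\cI_1$ has a nontrivial equilibrium on $\R^3$ if and only if $\kappa_\infty>0$. In that case the least energy of a nontrivial equilibrium is attained and equals $m(\kappa_\infty)$.
\end{theorem}

For finite energies of subcritical growth the criterion is exactly the failure of quasiconvexity, and the homogeneous state may be stressed. Consider, for $N\ge3$ and $F_0\in\R^{L\times N}$,
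\begin{equation}\label{SG}
\Delta^2u=\dv DW(F_0+\nabla u)\quad\text{in }\R^N,\qquad \nabla u\in H^1(\R^N;\R^{L\times N}),
\end{equation}
under the following assumptions.
\begin{itemize}
\item[(G1)] $W\in C^2(\R^{L\times N})$ and $|DW(F)|\le C(1+|F|^q)$ with $1<q<(N+2)/(N-2)$.
\item[(G2)] $D^2W(F_0)[b\otimes n,b\otimes n]>0$ for all $b\ne0$ and $n\ne0$.
\end{itemize}

\begin{theorem}\label{T2}
Let {\rm(G1)} and {\rm(G2)} hold. Then \eqref{SG} has a nonconstant solution if and only if $W$ is not quasiconvex at $F_0$. In that case there is a nonconstant solution of least energy.
\end{theorem}

Our main result concerns the bounded body. On $\Omega$ we say that $s_n\to s$ if $y_n\to y$ in $W^{1,1}$, $\chi_n\to\chi$ in $L^1$, $\cA(s_n)\to\cA(s)$ and $\cB(s_n)\to\cB(s)$. A \emph{path} is a curve of states that is continuous in this sense.

\begin{theorem}\label{T3}
Let {\rm(W1)--(W3)} hold, and assume {\rm(W4)} or, more generally, $\kappa_*>0$. Then there is $\ep_0>0$ such that for every $\ep\in(0,\ep_0]$ the energy $\cI_\ep$ has an equilibrium $s_\ep$ on $\Omega$ with the following properties.
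\begin{enumerate}[{\rm(i)}]
\item $\cI_\ep(s_\ep)=(m(\kappa_*)+o(1))\,\ep^3$ as $\ep\to0$.
\item There is a path through $s_\ep$ along which $\cI_\ep$ has a strict local maximum at $s_\ep$. In particular $s_\ep$ is not a local minimizer.
\item Every path from the parent phase to a state with $\cI_\ep<0$, or to one with $|T|\ge|\Omega|/4$, contains a state of energy at least $\cI_\ep(s_\ep)$.
\item Every sequence $\ep_n\to0$ has a subsequence along which the energy of $s_{\ep_n}$ concentrates at one point $x_0\in\partial\Omega$, in the sense of Lemma \ref{conc}. The inner normal $\nu$ at $x_0$ satisfies $\kappa_\nu=\kappa_*$.
\end{enumerate}
\end{theorem}

\begin{remark}
In (S), conditions (W1)--(W3) hold for
\[
W_0(F)=|F|^4+\frac{12}{\det F}-21,\qquad W_i(F)=W_0(FU_i^{-1})-\theta\quad(1\le i\le K),
\]
with arbitrary transformation stretches $U_i$ and undercooling $\theta$. Condition (W4) holds for large $\theta$. It holds for every $\theta>0$ if $I$ is rank-one connected to some $SO(3)U_i$, as a thin plate shows. In (D) one may take any frame-indifferent $C^2$ function that agrees with this $W_0$ near $SO(3)$ and outside a compact subset of $\{\det F>0\}$.
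\end{remark}

\begin{remark}
If $\kappa_\infty>0$, Lemma \ref{basic} gives $m(\kappa_*)\le\frac12m(\kappa_\infty)$, so a free surface at least halves the barrier. The interfacial term is essential to our proofs. We do not treat Ball's question for a single phase without it, and we make no claim about the regularity of $s_\ep$.
\end{remark}

Theorems \ref{T1} and \ref{T2} are proved by finding an optimizer in \eqref{kap}, following the scaling and compactness ideas of \cite{BL,BL84,Li}. For Theorem \ref{T1} we arrange the argument so that it uses only lower semicontinuity, and no deformation is cut off.

The proof of Theorem \ref{T3} has three steps. First, we attach to each nearly optimal state $s$ a flow that preserves $\Omega$ and is almost a dilation near the centre of $s$. Conjugating $s$ by this flow gives a curve $s[t]$, and geometric rigidity shows that the energy is uniformly concave along it. Second, the derivative at $t=0$ defines a Poho\v zaev functional, whose zero set is met by every low path across the barrier. Third, this crossing property shows both that the energy has a minimum on the zero set and that minimizers are equilibria. No Palais--Smale sequence is used.

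The link between the Poho\v zaev set and the mountain pass level goes back to Jeanjean and Tanaka \cite{JT}. For nonautonomous Choquard equations, Tang and Chen \cite{TC} used an inequality of the type \eqref{key}, and a deformation of the curve through a minimizer, to treat that set as a natural constraint. Lemma \ref{crit} adapts this argument. Concentration at the boundary is familiar from the work of Ni and Takagi \cite{NT}.

We use the following notation.
\begin{itemize}
\item $\|\cdot\|_r$ is the $L^r$ norm, $B_R(x)$ is an open ball, and $c,C$ are positive constants.
\item $\cA(s;U)$ and $\cB(s;U)$ are the parts of the energies located in $U$.
\item $e=|w|+\phi^6$, and $d$ stands for $d(\nabla y)$. The quantities attached to $s_n$ are $w_n,\phi_n,e_n,T_n$.
\end{itemize}

Theorems \ref{T1}, \ref{T2} and \ref{T3} are proved in Sections 2, 3 and 4, respectively.

\section{Ground states for (D) and (S) in $\R^3$}

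Here and in Section 4 we assume (W1)--(W3). We use the rigidity theorem of Friesecke, James and M\"uller \cite{FJM}: if $U$ is a bounded connected Lipschitz open set, then for each $y\in H^1(U;\R^3)$ there is $R\in SO(3)$ with
\begin{equation}\label{FJM}
\|\nabla y-R\|_{L^2(U)}\le C(U)\,\|d(\nabla y)\|_{L^2(U)},
\end{equation}
and $C(U)$ is invariant under dilations.

\begin{lemma}\label{basic}
Let $D$ be $\R^3$, a half-space or a dilate of $\Omega$. Every state on $D$ satisfies
\begin{equation}\label{b1}
\int_D\phi^6\dx\le C\cA^\gamma,\qquad \cB\ge-C\cA^\gamma,\qquad |T|+\int_D(d^2+e)\dx\le C(\cA^\gamma+\cB^+),
\end{equation}
with $C$ independent of $D$. Moreover $\kappa_\nu\ge2^{\gamma-1}\kappa_\infty$ for every $\nu$, and {\rm(W4)} implies $\kappa_\infty>0$.
\end{lemma}

\begin{proof}
Since $|T|<\infty$ and $|T|\le|D|/2$, the first inequality is the Sobolev inequality for $\phi$ in (D) and the relative isoperimetric inequality for $T$ in (S). By (W1) and (W2),
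\begin{equation}\label{b2}
w^-\le C\phi^6,\qquad d^2+\mathbf 1_T\le Ce,\qquad e\le w+C\phi^6 .
\end{equation}
This gives the other two inequalities.

Let $s$ be a state on $\R^3$ with $\cB(s)<0$. Some plane with normal $\nu$ divides $\cB(s)$ into equal parts, and one of its sides carries at most $\cA(s)/2$. Also $\kappa_{-\nu}=\kappa_\nu$, as the substitution $(-y(-x),\chi(-x))$ shows. Hence $\kappa_\nu\ge2^{\gamma-1}\kappa_\infty$.

Under (W4), $y=x+v$ is a proper local diffeomorphism of $\R^3$, hence a diffeomorphism. In (S), take $\chi=0$ outside $B_1$, and let $\chi$ be constant and nearly optimal on each cell of a fine grid in $B_1$. In both models we obtain a state with $\cB<0$.
\end{proof}

\begin{lemma}\label{lsc}
Let $U$ be a bounded connected Lipschitz open set. Let $s_n$ be states on domains containing $U$ such that $\cA(s_n;U)$, $\cB(s_n;U)$ and $\int_Uy_n\dx$ are bounded. Then, along a subsequence, $y_n\to y$ uniformly and weakly in $W^{1,r}(U)$ for some $r>3$, while $\chi_n\to\chi$ and $\phi_n\to\phi$ a.e. The map $y$ is injective outside a null set, and $\cA(\cdot;U)$, $\cB(\cdot;U)$ and $|T\cap U|$ are lower semicontinuous along the subsequence.
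\end{lemma}

\begin{proof}
In (D), $y_n$ is bounded in $H^2(U)$. We take $r=6$ and use a.e.\ convergence of the gradients and Fatou's lemma. In (S) we take $r=p$ and use compactness and lower semicontinuity for the perimeters of the sets $\{\chi_n=i\}$, whose sum is $2\cA$. The minors of $\nabla y_n$ converge weakly in $L^1$ \cite{Ba77}, so $\cB$ is lower semicontinuous by Ioffe's theorem \cite[Theorem 5.8]{AFP}. In both cases $\det\nabla y>0$ a.e. Among maps with positive Jacobian, a.e.\ injectivity is preserved under weak convergence in $W^{1,r}$, $r>3$, by Ciarlet and Ne\v cas \cite{CN}.
\end{proof}

Let $\Xi,Z$ be smooth orientation preserving diffeomorphisms with $Z(D)=D$. Put $s'=\Xi\circ s\circ Z^{-1}$ and $M=D\Xi(y)\,\nabla y\,(DZ)^{-1}$. A change of variables gives
\begin{equation}\label{cv}
\cB(s')=\int_DW_\chi(M)\det DZ\dx,\qquad
\cA(s')=\begin{cases}\frac12\int_D|\nabla M\,(DZ)^{-1}|^2\det DZ\dx&\text{in (D)},\\[3pt]
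\int_{J_\chi}|(\cof DZ)\,n|\,\mathrm d\cH^2&\text{in (S)}.\end{cases}
\end{equation}

\begin{lemma}\label{diff}
Let $P_\tau,Q_\tau$ be $C^2$ curves in a fixed compact subset of $\{\det>0\}$ whose first and second derivatives are bounded by $\omega\le C$. Then $h(\tau)=W_i(P_\tau FQ_\tau)$, where $\det F>0$, satisfies
\begin{equation}\label{hb}
|h|\le C(1+|W_i(F)|),\qquad |h'|+|h''|\le C\omega(1+|W_i(F)|).
\end{equation}
If $D=\Omega$ and $\Xi,Z$ depend smoothly on finitely many parameters, then the integrals \eqref{cv} are $C^2$ in the parameters and may be differentiated under the integral sign.
\end{lemma}

\begin{proof}
Write $P_{\tau+\sigma}FQ_{\tau+\sigma}=(P_{\tau+\sigma}P_\tau^{-1})(P_\tau FQ_\tau)(Q_\tau^{-1}Q_{\tau+\sigma})$. Then (W3) gives $|h'|+|h''|\le C\omega(1+|h|)$. Gronwall's inequality along curves starting at $(I,I)$ bounds $h$, and \eqref{hb} follows. The last assertion follows by dominated convergence. Indeed $y$ is bounded, and in (D) both $\nabla M$ and its derivatives in the parameters are bounded by $C(1+|\nabla y|^2+|\nabla^2y|)\in L^2(\Omega)$.
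\end{proof}

\begin{lemma}\label{split}
Let either $D_n=\R^3$ and $\kappa=\kappa_\infty$, or $D_n=\Omega/\ep_n$ with $\ep_n\to0$ and $\kappa=\kappa_*$. Let $s_n$ be states on $D_n$ with $\cA(s_n)\to\alpha$ and $\cB(s_n)\to\beta$. Then $\beta\ge-\kappa\alpha^\gamma$.

If $\beta=-\kappa\alpha^\gamma<0$, then along a subsequence there are $x_n\in D_n$ with the following properties. The sets $D_n-x_n$ converge to a set $D^1$, which is $\R^3$ or a half-space. There is a state $s^1$ on $D^1$ with $\cA(s^1)=\alpha$ and $\cB(s^1)=\beta$. Finally,
\begin{equation}\label{tight}
\lim_{R\to\infty}\limsup_{n\to\infty}\Big[\cA\big(s_n;D_n\setminus B_R(x_n)\big)+\int_{D_n\setminus B_R(x_n)}e_n\dx\Big]=0 .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{b1}, $|T_n|$ and $\int e_n\dx$ are bounded. So $\phi_n$ is bounded in $BV(D_n)$; in (D) we use $\|\nabla\phi_n\|_1\le|T_n|^{1/2}\|\nabla\phi_n\|_2$. The trace inequality holds on $D_n$ with a uniform constant, so the extension of $\phi_n$ by zero is bounded in $BV(\R^3)$.

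List the unit lattice cubes that carry mass as $Q_n^1,Q_n^2,\dots$, in such a way that $\mu_n^i=\int_{Q_n^i}\phi_n^6\dx$ is nonincreasing in $i$. If the list is finite, continue it with other cubes. The Sobolev inequality on each cube gives
\[
\sum_i(\mu_n^i)^{2/3}\le\sum_i\|\phi_n\|_{L^{3/2}(Q_n^i)}\le C .
\]
Hence $\mu_n^l\le Cl^{-3/2}$ and $\sum_{i>l}\mu_n^i\le Cl^{-1/2}$. Pass to a subsequence along which each $\mu_n^i$ converges and each distance $\dist(Q_n^i,Q_n^{i'})$ is bounded or tends to infinity. Group the indices with $\lim_n\mu_n^i>0$ into classes of cubes at bounded distance. For the $j$-th class choose $x_n^j\in D_n$ in one of its cubes. These sequences of points diverge from each other, and
\begin{equation}\label{exh}
\lim_{l\to\infty}\lim_{R\to\infty}\limsup_{n\to\infty}\int_{D_n\setminus\bigcup_{j\le l}B_R(x_n^j)}\phi_n^6\dx=0 .
\end{equation}

Along a further subsequence, $D_n-x_n^j$ converges to $D^j$, which is $\R^3$ or a half-space. We apply Lemma \ref{lsc} on an exhaustion of $D^j$, after adding constants to $y_n$. The translates of $s_n$ converge locally to a state $s^j$ on $D^j$. Since $w_n\ge-C$, thin layers along the boundary do not affect lower bounds. Thus for every $R$,
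\[
\cA(s^j;B_R)\le\liminf_n\cA(s_n;B_R(x_n^j)),\qquad \cB(s^j;B_R)\le\liminf_n\cB(s_n;B_R(x_n^j)).
\]
With $\alpha_j=\cA(s^j)$ we get $\sum_j\alpha_j\le\alpha$. Outside the balls we use $w_n\ge-C\phi_n^6$ and \eqref{exh}. As $\kappa(D^j)\le\kappa$,
\begin{equation}\label{chain}
\beta\ge\limsup_{l\to\infty}\sum_{j\le l}\cB(s^j)\ge-\kappa\sum_j\alpha_j^\gamma\ge-\kappa\alpha^\gamma .
\end{equation}

Suppose that $\beta=-\kappa\alpha^\gamma<0$. Since $\gamma>1$, one of the $\alpha_j$, say $\alpha_1$, equals $\alpha$, and the others vanish. By \eqref{b1}, the states $s^j$ with $j\ne1$ have $\phi=0$ and $\cB\ge0$. So \eqref{chain} gives $\cB(s^1)=\beta$, and \eqref{exh} holds with only the ball around $x_n=x_n^1$ removed. Outside this ball, the upper limits of $\cA$ and $\cB$ are at most $\alpha-\cA(s^1;B_R)$ and $\beta-\cB(s^1;B_R)$. Both tend to $0$ as $R\to\infty$. Now \eqref{tight} follows from the last inequality in \eqref{b2}.
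\end{proof}

When $y=x+u$, we call a point \emph{good} if $\chi=0$ and $|\nabla u|\le\delta_1$ there, where $\delta_1>0$ is a small fixed number. Since $DW_0(I)=0$,
\begin{equation}\label{good}
|DW_\chi(\nabla y)|\le C|\nabla u|\ \text{ at good points},\qquad 1+|w|\le C(e+|\nabla u|^2)\ \text{ elsewhere}.
\end{equation}

\begin{lemma}\label{poh}
For every state on $\R^3$ the derivative in \eqref{eq} exists. Every equilibrium of $\cI_1$ on $\R^3$ satisfies $\cA+\gamma\cB=0$.
\end{lemma}

\begin{proof}
Apply \eqref{FJM} on large balls. After a rigid motion, $y=x+u$ with $\nabla u\in L^2$ and $u\in L^6$. Hardy's inequality gives $u/|x|\in L^2$, and Morrey's inequality on unit balls gives $u\in L^\infty$. In (D) we also have $\nabla u\in H^1\subset L^4$. So the variations in \eqref{eq} change the integrands in \eqref{cv} only on a bounded set, and the proof of Lemma \ref{diff} applies.

Take $\xi=\zeta=X=\eta(x/R)\,x$, where $\eta\in C_c^\infty(B_2)$ and $\eta=1$ on $B_1$. The derivative of $M$ at $\tau=0$ is
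\begin{equation}\label{Mdot}
\dot M=DX(y)\nabla y-\nabla y\,DX(x).
\end{equation}
For large $R$ it is supported in $\{R/2\le|x|\le3R\}$, and
\[
|\dot M|\le C\Big(|\nabla u|+\frac{|u|}R\Big),\qquad\text{and in (D)}\quad|\nabla\dot M|\le C\Big(|\nabla^2u|+\frac{|\nabla u|+|\nabla u|^2}{R}+\frac{|u|}{R^2}\Big).
\]
By \eqref{good} and (W3), $|DW_\chi(\nabla y):\dot M|\le C(e+|\nabla u|^2+|u|^2/R^2)$. So all terms of \eqref{eq} that contain $\dot M$ tend to $0$ as $R\to\infty$. Since $DX\to I$ boundedly, the other terms converge to $k\cA+3\cB$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Let $s$ be a nontrivial equilibrium. If $\cA(s)=0$, then $\cB(s)=0$ by Lemma \ref{poh}, and \eqref{b1} and \eqref{FJM} make $s$ trivial. Hence
\[
0<\cA(s)=-\gamma\cB(s)\le\gamma\kappa_\infty\cA(s)^\gamma .
\]
It follows that $\kappa_\infty>0$, that $\cA(s)\ge\alpha(\kappa_\infty)$, and that $\cI_1(s)=(1-1/\gamma)\cA(s)\ge m(\kappa_\infty)$.

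Conversely, let $\kappa_\infty>0$. The dilation $(ty(x/t),\chi(x/t))$ multiplies $\cA$ by $t^k$ and $\cB$ by $t^3$. So \eqref{kap} has an optimizing sequence with $\cA=\alpha(\kappa_\infty)$, and Lemma \ref{split} yields an optimizer $\bar s$ with $\cA(\bar s)=\alpha(\kappa_\infty)$. It minimizes $\cB+\kappa_\infty\cA^\gamma$ among all states, and $\gamma\kappa_\infty\cA(\bar s)^{\gamma-1}=1$. Therefore \eqref{eq} holds, and $\cI_1(\bar s)=m(\kappa_\infty)$.
\end{proof}

\section{Least energy solutions for \eqref{SG}}

In this section only, $\gamma=N/(N-2)$ and
\[
G(V)=W(F_0+V)-W(F_0)-DW(F_0):V,\qquad \cA(v)=\tfrac12\|\nabla v\|_2^2,\qquad\cB(v)=\int_{\R^N}G(v)\dx .
\]
Let $Y$ be the space of gradient fields in $H^1(\R^N)$. Gradients of test functions are dense in $Y$. By (G1), $|DG(V)|\le C(|V|+|V|^q)$, so $\cB\in C^1(Y)$. The solutions of \eqref{SG} correspond to the critical points $v=\nabla u$ of the energy $\cA+\cB$. Let $\kappa$ be the least nonnegative constant with $\cB\ge-\kappa\cA^\gamma$ on $Y$. By density, $\kappa>0$ if and only if $W$ is not quasiconvex at $F_0$.

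\begin{lemma}\label{opt}
The constant $\kappa$ is finite. If $\kappa>0$, there is $v\in Y$ with $\cA(v)=1$ and $\cB(v)=-\kappa$.
\end{lemma}

\begin{proof}
Write $G=Q+H$ with $Q(V)=\frac12D^2W(F_0)[V,V]$. By (G2) and Plancherel's theorem, $\int Q(v)\dx\ge2c\|v\|_2^2$ on $Y$. For each $\eta>0$ we have $|H(V)|\le\eta|V|^2+C_\eta|V|^{q+1}$, and the same bound holds with $2\gamma$ in place of $q+1$. The Sobolev inequality gives
\begin{equation}\label{co}
\cB(v)\ge c\|v\|_2^2-C\cA(v)^\gamma ,
\end{equation}
so $\kappa<\infty$.

Let $\cA(v_n)=1$ and $\cB(v_n)\to-\kappa<0$. By \eqref{co}, $v_n$ is bounded in $H^1$. It does not tend to $0$ in $L^{q+1}$, for otherwise $\int H(v_n)\dx\to0$. By Lions' lemma \cite{Li}, after translations a subsequence converges weakly and a.e.\ to some $v\ne0$. The quadratic terms split, and the Brezis--Lieb lemma \cite{BL83} applies to $H$. Hence
\[
-\kappa=\cB(v)+\lim_n\cB(v_n-v)\ge-\kappa\big[\cA(v)^\gamma+(1-\cA(v))^\gamma\big].
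\]
Since $0<\cA(v)\le1$, this forces $\cA(v)=1$ and $\cB(v)=-\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $v=\nabla u\ne0$ be a critical point, with $u\in L^{2\gamma}$. Then $(1-\Delta)v=v-\Pi\,DG(v)$, where the projection $\Pi$ onto gradients is bounded on $L^r$ for $1<r<\infty$. As $q$ is subcritical, the usual bootstrap gives $v\in L^r$ for all $2\le r<\infty$. Hence $DG(v)\in L^2$ and $v\in H^2$.

Test the equation with $\eta(x/R)(x\cdot\nabla u-u)$, where $\eta$ is a cutoff as in Lemma \ref{poh}, and note that $\nabla(x\cdot\nabla u-u)=x\cdot\nabla v$. Since $u/|x|\in L^2$, the terms containing derivatives of $\eta$ vanish as $R\to\infty$. We obtain $(N-2)\cA+N\cB=0$, that is, $\cA+\gamma\cB=0$. As in the proof of Theorem \ref{T1}, this implies $\kappa>0$ and $\cA+\cB\ge m(\kappa)$.

Conversely, if $\kappa>0$, dilate the optimizer of Lemma \ref{opt} so that $\cA=\alpha(\kappa)$. It minimizes $\cB+\kappa\cA^\gamma$, so it is a critical point of $\cA+\cB$. Its energy is $m(\kappa)$.
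\end{proof}

\section{Critical nuclei for (D) and (S) in $\Omega$}

We now assume $\kappa_*>0$. Put $\alpha_*=\alpha(\kappa_*)$, $\beta_*=-\kappa_*\alpha_*^\gamma=-\alpha_*/\gamma$ and $m_*=\alpha_*+\beta_*=m(\kappa_*)$. For a state on $\Omega$ set
\[
A=\ep^{-k}\cA,\qquad B=\ep^{-3}\cB,\qquad E=A+B=\ep^{-3}\cI_\ep .
\]
Then $A$ and $B$ are the energies of the state $(y(\ep x)/\ep,\chi(\ep x))$ on $\Omega/\ep$. By Lemma \ref{split}, uniformly in $s$,
\begin{equation}\label{wall}
A(s)=\alpha_*\quad\Longrightarrow\quad E(s)\ge m_*-o(1)\qquad\text{as }\ep\to0 .
\end{equation}
For $0<\sigma\le\alpha_*/6$ let
\[
\cU_\ep(\sigma)=\{s:\ A(s)\le\alpha_*+\sigma,\ B(s)\le\beta_*+\sigma\}.
\]

Let $s\in\cU_\ep(\sigma)$, with $\ep$ small. By \eqref{b1} and \eqref{FJM}, the mean of $\nabla y$ is close to $SO(3)$, so it has a unique nearest rotation. Hence a unique rigid motion \emph{normalizes} $s$: after it, this rotation is $I$ and $u=y-x$ has mean zero. Rigid motions preserve energies and equilibria. For normalized $s$, \eqref{b1} and \eqref{FJM} give
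\begin{equation}\label{ub}
|T|+\int_\Omega(e+|\nabla u|^2+|u|^2)\dx\le C\ep^3,\qquad \|u\|_\infty=o(1)\quad\text{as }\ep\to0 .
\end{equation}
The second statement holds because $u$ is also bounded in $W^{1,r}(\Omega)$ with $r>3$. Since $B(s)<0$, we have $\phi\not\equiv0$, and we can define the centre
\[
a(s)=\int_\Omega x\,\phi^6\dx\Big/\int_\Omega\phi^6\dx .
\]

Fix $\rho\in C_c^\infty(\R^3)$ that equals the signed distance to $\partial\Omega$ near $\partial\Omega$. For $a\in\R^3$ let $\Phi_t^a$ be the flow of
\[
X_a(x)=x-a+\big[\rho(x)-\nabla\rho(x)\cdot(x-a)\big]\nabla\rho(x).
\]
This field is tangent to $\partial\Omega$, so $\Phi^a_t(\Omega)=\Omega$. If $a\in\partial\Omega$, then $X_a(a)=0$ and $DX_a(a)=I$. Hence the smooth matrix field $P_t^a=\mathrm e^{-t}D\Phi_t^a$ satisfies
\begin{equation}\label{PI}
P_t^{a}(a)=I\qquad\text{for all $a\in\partial\Omega$ and all $t$.}
\end{equation}
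For $s\in\cU_\ep(\sigma)$ we first normalize $s$ and then define, with $a=a(s)$,
\[
s[t]=\Phi_t^a\circ s\circ(\Phi_t^a)^{-1}\quad(|t|\le\tfrac14),\qquad \cP(s)=\frac{\mathrm d}{\mathrm dt}\Big|_{t=0}E(s[t]).
\]
The matrix in \eqref{cv} is now $M_t=P_t^a(y)\,\nabla y\,P_t^a(x)^{-1}$, and
\begin{equation}\label{MI}
|M_t-I|\le C(|u|+|\nabla u|).
\end{equation}
By \eqref{ub}, $s[t]$ has $|T|+\int d^2\dx\le C\ep^3$. So for small $\ep$ the curve $t\mapsto s[t]$ is a path, and small variations of $s[t]$ of the type \eqref{eq} are again states.

We call a sequence of normalized states $s_n\in\cU_{\ep_n}(\sigma_n)$ \emph{extremal} if $\ep_n\to0$ and $\sigma_n\to0$. By the first part of Lemma \ref{split}, such a sequence satisfies $A(s_n)\to\alpha_*$ and $B(s_n)\to\beta_*$.

\begin{lemma}\label{conc}
Let $s_n$ be extremal. Along a subsequence there is $x_0\in\partial\Omega$, whose inner normal $\nu$ satisfies $\kappa_\nu=\kappa_*$, such that the bounded measures
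\[
\lambda_n=\ep_n^{-k}\cA(s_n;\cdot)+\ep_n^{-3}(e_n+|\nabla u_n|^2)\dx
\]
satisfy $\lambda_n(\Omega\setminus B_r(x_0))\to0$ for every $r>0$. Moreover $a(s_n)\to x_0$ and $\|u_n\|_2^2=o(\ep_n^3)$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{split} to the rescaled states. Lemma \ref{basic} gives $\kappa_\infty<\kappa_*$, so $D^1$ is a half-space. Hence, along a subsequence, $\ep_nx_n\to x_0\in\partial\Omega$, and $\kappa_\nu=\kappa_*$. By \eqref{tight}, the first two terms of $\lambda_n$ concentrate at $x_0$. Since $\int\phi_n^6\dx\ge c\ep_n^3$ by \eqref{b2}, we also get $a(s_n)\to x_0$.

For small $r$ the set $\Omega_r=\Omega\setminus\overline{B_r(x_0)}$ is connected and Lipschitz. By \eqref{FJM} and \eqref{b2}, there are rotations $R_n$ with $\|\nabla y_n-R_n\|_{L^2(\Omega_r)}=o(\ep_n^{3/2})$. By \eqref{ub}, $|R_n-I|\le C\ep_n^{3/2}$ for large $n$, with $C$ independent of $r$. Because $I$ is the rotation nearest to the mean $\bar F_n$ of $\nabla y_n$,
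\[
|R_n-I|\le2|\bar F_n-R_n|\le C\|\nabla y_n-R_n\|_{L^1(\Omega)}\le(Cr^{3/2}+o(1))\,\ep_n^{3/2}.
\]
Therefore $\limsup_n\ep_n^{-3}\int_{\Omega_r}|\nabla u_n|^2\dx\le Cr^3$. The left side is nonincreasing in $r$, so it vanishes for every $r$. Finally, H\"older's inequality on $B_r(x_0)$ and on $\Omega_r$ gives $\|\nabla u_n\|_{6/5}=o(\ep_n^{3/2})$, and $\|u_n\|_2\le C\|\nabla u_n\|_{6/5}$.
\end{proof}

\begin{lemma}\label{exp}
Let $s_n$ be extremal. Then $A(s_n[t])\to\alpha_*\mathrm e^{kt}$ and $B(s_n[t])\to\beta_*\mathrm e^{3t}$ in $C^2([-\frac14,\frac14])$.
\end{lemma}

\begin{proof}
It suffices to argue along a subsequence as in Lemma \ref{conc}. We drop the index $n$ and put
\[
\omega(x)=|x-x_0|+|a-x_0|+\|u\|_\infty,\qquad P=P_t^a(x),\qquad\tilde P=P_t^a(y(x)).
\]
Then $\omega\le C$ and $\int\omega\,\mathrm d\lambda\to0$. Below, $j\in\{0,1,2\}$. By \eqref{PI} and smoothness,
\begin{equation}\label{Pw}
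|\partial_t^j(P-I)|+|\partial_t^j(P^{-1}-I)|+|\partial_t^j(\tilde P-I)|\le C\omega,\qquad|\partial_t^j(\tilde P-P)|\le C|u| .
\end{equation}

We first treat $\cB(s[t])=\mathrm e^{3t}\int W_\chi(M_t)\det P\dx$. From
\[
M_t-\nabla y=(\tilde P-P)P^{-1}+\tilde P\,\nabla u\,P^{-1}-\nabla u
\]
we get $|\partial_t^j(M_t-\nabla y)|\le C(|u|+\omega|\nabla u|)$. At good points, \eqref{MI} shows that $M_t$ stays near $I$ and that $|DW_0(M_t)|\le C(|u|+|\nabla u|)$. So there
\[
|\partial_t^j(W_\chi(M_t)-w)|\le C(|u|+|\nabla u|)(|u|+\omega|\nabla u|).
\]
At the other points, \eqref{hb}, \eqref{Pw} and \eqref{good} bound the same quantity by $C\omega(e+|\nabla u|^2)$. Altogether,
\[
\big|\partial_t^j\big(W_\chi(M_t)\det P-w\big)\big|\le C\big[\omega(e+|\nabla u|^2)+|u||\nabla u|+|u|^2\big].
\]
By Lemma \ref{conc}, the integral of the right side is $o(\ep^3)$. This proves the claim for $B$.

In (S), $\cA(s[t])=\mathrm e^{2t}\int_{J_\chi}|(\cof P)n|\,\mathrm d\cH^2$ and $|\partial_t^j(|(\cof P)n|-1)|\le C\omega$. The claim for $A$ follows.

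In (D), $\cA(s[t])=\frac12\mathrm e^{t}\|N_t\|_2^2$ with $N_t=(\det P)^{1/2}\,\nabla M_t\,P^{-1}$. We have $\partial_lM_t=\tilde P(\partial_l\nabla y)P^{-1}+S_l$, where
\[
S_l=\big(DP_t^a(y)\,\partial_ly\big)\nabla y\,P^{-1}+\tilde P\,\nabla y\,\partial_l(P^{-1}).
\]
This is a polynomial of degree two in $\nabla u$ whose coefficients are smooth in $(t,a,x,u)$. When $u=0$ and $\nabla u=0$ it equals $\partial_l(PP^{-1})=0$. Hence
\[
|\partial_t^j(N_t-\nabla^2y)|\le C\big(\omega|\nabla^2y|+|u|+|\nabla u|+|\nabla u|^2\big).
\]
Now $\|\omega\nabla^2y\|_2^2=o(\ep)$. Also $\|\nabla u\|_6\le C\ep^{1/2}$, so $\|\nabla u\|_4^4\le\|\nabla u\|_2\|\nabla u\|_6^3\le C\ep^3$. The right side is therefore $o(\ep^{1/2})$ in $L^2$. As $\|\nabla^2y\|_2^2=2\ep A(s)$, the claim for $A$ follows.
\end{proof}

\begin{lemma}\label{keyl}
There are $\sigma_0\in(0,\alpha_*/6]$ and $c_0,C_0>0$ such that for small $\ep$, all $s\in\cU_\ep:=\cU_\ep(\sigma_0)$ and all $|t|\le\frac14$,
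\begin{gather}
E(s[t])\le E(s)+t\,\cP(s)-c_0t^2,\label{key}\\
|A(s[t])-A(s)|\le C_0|t|,\qquad A(s[-\tfrac14])\le\alpha_*-\sigma_0,\qquad A(s[\tfrac14])\ge\alpha_*+\sigma_0.\label{sweep}
\end{gather}
Moreover, $\cP$ is continuous on $\cU_\ep$.
\end{lemma}

\begin{proof}
The function $g(t)=\alpha_*\mathrm e^{kt}+\beta_*\mathrm e^{3t}$ has $g''=k\alpha_*(k\mathrm e^{kt}-3\mathrm e^{3t})<0$ on $[-\frac14,\frac14]$. Choose $c_0$ with $g''\le-4c_0$ there, and let $C_0=4\alpha_*$. If no $\sigma_0$ had the stated properties, there would be an extremal sequence contradicting Lemma \ref{exp}.

Fix $\ep$ and let $s_n\to s$ in $\cU_\ep$. The normalizing motions converge, so we may take all these states normalized. Along a subsequence, $y_n\to y$ uniformly, $a(s_n)\to a(s)$, and $\nabla y_n$, $\chi_n$, $w_n$ converge a.e. Since $w_n\ge-C$ and $\int w_n\dx\to\int w\dx$, we have $w_n\to w$ in $L^1$. The bulk integrand in $\cP(s_n)$ is $DW_{\chi_n}(\nabla y_n):\dot M_n+w_n\dv X_{a(s_n)}$, with $\dot M_n$ as in \eqref{Mdot}. It converges a.e.\ and is bounded by $C(1+|w_n|)$, so its integral converges.

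In (D), $y_n\to y$ strongly in $H^2$, which gives convergence of the interfacial part. In (S), the perimeter of each set $\{\chi_n=i\}$ converges, because each is lower semicontinuous and their sum converges. Reshetnyak's continuity theorem \cite[Theorem 2.39]{AFP} then gives convergence of $\int_{J_{\chi_n}}(\dv X_{a(s_n)}-n\cdot DX_{a(s_n)}n)\,\mathrm d\cH^2$.
\end{proof}

We define the Poho\v zaev set and its level by
\[
\cM_\ep=\{s\in\cU_\ep:\cP(s)=0\},\qquad m_\ep=\inf_{\cM_\ep}E .
\]

\begin{lemma}\label{cross}
There is $\eta>0$ such that the following holds for small $\ep$. If a path starts in $\{A\le\alpha_*-\sigma_0\}$, ends in $\{A\ge\alpha_*+\sigma_0\}$ and lies in $\{E\le m_*+\eta\}$, then it meets $\cM_\ep$.
\end{lemma}

\begin{proof}
Let $\sigma=\sigma_0/2$ and $\eta=\min\{\sigma,\ c_0\sigma^2/(3C_0^2)\}$. The path has a subpath on which $|A-\alpha_*|\le\sigma$, running from a state $s^-$ to a state $s^+$ with $A(s^\pm)=\alpha_*\pm\sigma$. On this subpath $B=E-A\le\beta_*+\sigma_0$, so it lies in $\cU_\ep$.

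By \eqref{sweep} there is $t\in[\sigma/C_0,\frac14]$ with $A(s^-[t])=\alpha_*$. For small $\ep$, \eqref{wall} and \eqref{key} give
\[
m_*-\eta\le E(s^-[t])\le m_*+\eta+t\,\cP(s^-)-3\eta .
\]
Hence $\cP(s^-)>0$. The same argument with $t\in[-\frac14,-\sigma/C_0]$ gives $\cP(s^+)<0$. Since $\cP$ is continuous, it vanishes somewhere on the subpath.
\end{proof}

\begin{lemma}\label{att}
We have $m_\ep\to m_*$, and $m_\ep$ is attained for small $\ep$. Normalized minimizers form an extremal sequence along any $\ep_n\to0$.
\end{lemma}

\begin{proof}
Given $\sigma>0$, choose $\nu$ and a state $(y,\chi)$ on $\{x\cdot\nu>0\}$ with $\cA=\alpha_*$ and $\cB<\beta_*+\sigma$. Let $x_1$ minimize $x\cdot\nu$ on $\overline\Omega$. The sets $(\Omega-x_1)/\ep$ lie in this half-space and converge to it. So the state
\[
\big(\ep\,y((x-x_1)/\ep),\ \chi((x-x_1)/\ep)\big)
\]
on $\Omega$ belongs to $\cU_\ep(\sigma)$ for small $\ep$. Hence there are $\sigma_\ep\to0$ and $\hat s_\ep\in\cU_\ep(\sigma_\ep)$. By Lemma \ref{exp}, $\max_tE(\hat s_\ep[t])\to\max g=g(0)=m_*$. By \eqref{sweep} and Lemma \ref{cross}, the path $\hat s_\ep[t]$ meets $\cM_\ep$. Thus $m_\ep\le m_*+o(1)$.

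For $s\in\cM_\ep$ choose $t$ with $A(s[t])=\alpha_*$. Then \eqref{wall} and \eqref{key} give
\[
E(s)\ge m_*-o(1)+c_0t^2 .
\]
So $m_\ep\to m_*$. If $s$ is a minimizer, then $t=o(1)$. Hence $A(s)=\alpha_*+o(1)$ by \eqref{sweep}, and $B(s)=\beta_*+o(1)$. This is the last assertion.

Now fix a small $\ep$, so that $m_\ep\le m_*+\eta$. Let $s_n\in\cM_\ep$ be normalized, with $E(s_n)\to m_\ep$. A subsequence converges in the sense of Lemma \ref{lsc} to a normalized state $s\in\cU_\ep$, and $a(s_n)\to a(s)$. For each $t$, the deformations of $s_n[t]$ then converge uniformly, and their phase functions converge in $L^1$, to those of $s[t]$. By Lemma \ref{lsc} and \eqref{key},
\[
E(s[t])\le\liminf_nE(s_n[t])\le m_\ep\qquad(|t|\le\tfrac14).
\]
By \eqref{sweep} and Lemma \ref{cross}, some $s[t]$ lies in $\cM_\ep$. This state is a minimizer.
\end{proof}

\begin{lemma}\label{crit}
For small $\ep$, every $s\in\cM_\ep$ with $E(s)=m_\ep$ is an equilibrium.
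\end{lemma}

\begin{proof}
We may take $s$ normalized. Suppose that \eqref{eq} fails for some $\xi,\zeta$. After changing their signs if necessary, the derivative is negative. By Lemma \ref{diff}, the function
\[
h(\tau,t)=E(\Xi_\tau\circ s[t]\circ Z_\tau^{-1})
\]
is $C^1$. So there are small $\tau_0>0$ and $t_0\in(0,\frac14)$ with $\partial_\tau h<0$ on $[0,\tau_0]\times[-t_0,t_0]$. Put $\tau(t)=\tau_0(1-|t|/t_0)^+$. By \eqref{key}, $h(0,t)\le m_\ep-c_0t^2$. Therefore $h(\tau(t),t)<m_\ep$ for all $|t|\le\frac14$.

The path $t\mapsto\Xi_{\tau(t)}\circ s[t]\circ Z_{\tau(t)}^{-1}$ has the end points $s[\pm\frac14]$. By Lemma \ref{cross} it meets $\cM_\ep$, which contradicts the definition of $m_\ep$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Let $s_\ep$ be a normalized minimizer from Lemma \ref{att}. It is an equilibrium by Lemma \ref{crit}. Assertion (i) is the statement $m_\ep\to m_*$. Assertion (ii) follows from \eqref{key}, and (iv) follows from Lemmas \ref{att} and \ref{conc}.

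To prove (iii), suppose that $E<m_\ep$ along such a path, and let $s$ be its end point. We claim that $A(s)\ge\alpha_*+\sigma_0$, provided $\ep$ is below a threshold that does not depend on the path. If $|T|\ge|\Omega|/4$, this follows from the bound $|T|\le C\ep^3(A^\gamma+B^+)$ in \eqref{b1}. If $E(s)<0$, then \eqref{b1} gives $A(s)\ge c$. Were the claim false for such states along a sequence $\ep_n\to0$, Lemma \ref{split} would give $\alpha\in[c,\frac76\alpha_*]$ with $\alpha\le\kappa_*\alpha^\gamma$. This is impossible, since
\[
\kappa_*\alpha^{\gamma-1}\le\gamma^{-1}(7/6)^{\gamma-1}<1\qquad\text{for }\gamma\in\{\tfrac32,3\}.
\]
The claim is proved. The path starts at $A=0$, so it meets $\cM_\ep$ by Lemma \ref{cross}. There $E\ge m_\ep$, a contradiction.
\end{proof}

\end{document}
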